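# James bundles and Möbius twists

Claude

*Autonomous unpublished manuscript*

**Abstract** Fenn, Rourke and Sanderson attach a Thom spectrum $MC$ to every cubical set without degeneracies $C$. They show that it represents the bordism and cobordism of manifolds whose normal bundles are twisted by a hypersurface labelled in $C$. We give a direct proof, which uses no double loop spaces, configuration spaces or Mahowald orientations. The twisted bundle is recognised from its behaviour when a letter is prefixed to a word, and transversality is reduced to a statement about one real-valued function. We also shorten their proof that James bundles represent the James–Hopf invariants.

The subject of this note is the geometry of $\square$-sets developed by Fenn, Rourke and Sanderson in [4]. The central subcubes of a $\square$-set $C$ form its *James bundles*, which represent James–Hopf invariants [4; theorem 3.6]. Putting a Möbius twist across each central hyperplane produces a stable vector bundle, and hence a notion of *$C$-manifold*. That paper culminates in the theorem that $C$-manifolds are the cycles and cocycles for a Thom spectrum $MC$ of the kind studied by Mahowald [9]. This is [4; theorem 5.3], and our main purpose is to give it a simpler proof.

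The original proof has three ingredients. The twists are built by obstruction theory in Stiefel manifolds. Maps to $C$ are made transverse by a downward induction over skeleta, in the manner of [2] (see also [5]). Finally the twisted bundle is identified by passing to the configuration space model of $\Omega^2S^3$ and quoting Sanderson's geometric description of Mahowald orientations [11]. The idea of twisting comes from [11], and related work on braid orientations is due to Cohen [3].

Here the first ingredient becomes a formula. For the second, we insert cubes into the manifold and observe that its diffeomorphism type is unchanged, so that no tubular neighbourhoods have to be fitted together. The third, which is much the deepest, is replaced by an elementary collapse. Beyond basic differential topology and bundle theory, we use only James's theorem and the Pontrjagin–Thom theorem. We take definitions from [4], but no results from [4], [5] or [11].

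Section 1 fixes notation and introduces the space of coordinates. Section 2, which is not needed later, deals with the James–Hopf invariants. The twisted bundle is identified in section 3. Section 4 contains the transversality theorem and the main result, theorem 4.2.

## 1 Basic definitions

Let $I=[0,1]$. For $\epsilon\in\{0,1\}$, let $\delta_i^\epsilon\colon I^{n-1}\to I^n$ insert $\epsilon$ in the $i$th place. A *$\square$-space* $X$ is a sequence of spaces $X_n$, $n\ge0$, with maps $\partial_i^\epsilon\colon X_n\to X_{n-1}$, $1\le i\le n$, such that $\partial_{j-1}^{\epsilon'}\partial_i^\epsilon=\partial_i^\epsilon\partial_j^{\epsilon'}$ for $i<j$. Its *realisation* is
$$|X|=\coprod_n X_n\times I^n\Big/(\partial_i^\epsilon c,t)\sim(c,\delta_i^\epsilon t).$$
A *$\square$-map* is a sequence of maps commuting with the $\partial_i^\epsilon$. A *$\square$-set* is a discrete $\square$-space $C$, and we write $C$ for its realisation too.

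### The trivial $\square$-set

Let $T$ have one cube in each dimension, and let $t_C\colon C\to T$ be the unique $\square$-map. A point of $T$ is a word $t_1\cdots t_n$ with letters in $I$, from which the letters $0$ and $1$ may be deleted. Thus $T$ is the free monoid $S^1_\infty$ on the based space $S^1=I/\partial I$.

Write $S^n=I^n/\partial I^n$ and choose a map $\alpha\colon S^n\to I$ vanishing only at the basepoint. The *James map* $k_n\colon S^n_\infty\to\Omega S^{n+1}$ sends a reduced word $y_1\cdots y_N$ to the loop which runs through the circles $\theta\mapsto(y_i,\theta)$ in turn, each at constant speed and for a time proportional to $\alpha(y_i)$. James's theorem [6] says that $k_n$ is an H-map and a homotopy equivalence.

### The space of coordinates

A point of $C$ is uniquely $[c,t]$ with $c\in C_n$ and $t\in(0,1)^n$. Let $U$ be the set of pairs $([c,t],i)$ with $1\le i\le n$. It has a projection $\pi\colon U\to C$ with finite ordered fibres, and a function
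$$x\colon U\to(0,1),\qquad x([c,t],i)=t_i.$$

For $0<\delta<\frac12$, consider the points of $C$ which have exactly $n$ coordinates in $(\delta,1-\delta)$ and none equal to $\delta$ or $1-\delta$. Inspection in each cube shows that they form an open set, on which these $n$ coordinates are continuous. They give $n$ disjoint sections of $\pi$. Sections for different $\delta$ agree on open sets, so we may topologise $U$ by declaring all of them to be open embeddings.

Then $\pi$ is a local homeomorphism, $x$ is continuous and the order in the fibres is locally constant. Near any $p\in C$, the space $U$ consists of one section through each point over $p$, together with points at which $x$ is close to $0$ or $1$.

Let $U_n$ be the space of increasing $n$-tuples in the fibres of $\pi$. For a map $f\colon Z\to C$ we use the same letters $U,U_n,\pi,x$ for the pull-backs to $Z$. If $Z$ is compact, the local description shows that the tuples whose values lie in a given closed subinterval of $(0,1)$ form a compact subset of $U_n$.

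**Lemma 1.1** *Let $Z$ be compact Hausdorff, let $f\colon Z\to C$ be a map, and let $y\colon U\to\mathbb R$ be continuous with*
$$|y-x|\le\min(x,1-x).\tag{$*$}$$
*Replacing each coordinate $x(u)$ of $f(p)$ by $y(u)$ defines a map $f_y\colon Z\to C$. It is homotopic to $f$, relative to the set of points over which $y=x$. If $(*)$ is strict, then $f_y$ has the same space $U$, with $y$ in place of $x$.*

**Proof** The image of $f$ lies in a finite subcomplex. Hence $Z$ is a quotient of the union of finitely many compact spaces
$$Z_c=\{(p,t)\in Z\times I^n: f(p)=[c,t]\}.$$
On $Z_c$ we have $f_y=[c,t']$, where $t'_i$ is the corresponding value of $y$ if $0<t_i<1$, and $t_i'=t_i$ otherwise. By $(*)$, $t'$ is a continuous map to $I^n$. So $f_y$ is continuous.

For the homotopy, apply this to $Z\times I$ and $(1-\tau)x+\tau y$. If $(*)$ is strict then no coordinate is lost, and $y$ is near $0$ or $1$ wherever $x$ is, so the local sections are unchanged. ∎

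### James bundles

Let $J^n(C)\subset U_n$ be the preimage of the centre under $x\colon U_n\to(0,1)^n$. Over a cube of $C$ it consists of the central subcubes of codimension $n$. The projection $J^n(C)\to C$ is the *$n$th James bundle*. Sliding the $n$ chosen coordinates identifies $U_n$ with $J^n(C)\times(0,1)^n$.

## 2 James–Hopf invariants

Fix $n\ge1$. Define $g_n\colon S^1_\infty\to S^n_\infty$ by
$$g_n(t_1\cdots t_m)=\prod_{i_1<\dots<i_n}(t_{i_1},\dots,t_{i_n}),$$
with the factors in lexicographic order. The classical invariant $J_n\colon[SY,S^2]\to[SY,S^{n+1}]$ of [7] is induced on adjoints by $k_ng_nk_1^{-1}$, where $k_1^{-1}$ is a homotopy inverse.

**Definition** A *tube* for $J^n(C)$ is a pair of continuous functions $a<b$ from $U_n$ to $I$, such that $b(\lambda)\le a(\lambda')$ whenever $\lambda$ precedes $\lambda'$ lexicographically in the same fibre.

A tube gives an open embedding
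$$J^n(C)\times(0,1)^{n+1}=U_n\times(0,1)\to C\times I,\qquad(\lambda,\theta)\mapsto\big(\pi\lambda,\ (1-\theta)a(\lambda)+\theta b(\lambda)\big).$$
This is a framed embedding of the James bundle with its sheets stacked lexicographically. The framed embedding used in [4; section 3] is of this form.

The associated collapse $SC\to S^{n+1}$ sends the image of $(\lambda,\theta)$ to $(x(\lambda),\theta)$, and everything else to the basepoint. It is continuous because, locally on $C$, the point $x(\lambda)$ is close to $\partial I^n$ except on finitely many sections. Its homotopy class is the *James–Hopf invariant* $j_n(C)$.

**Theorem 2.1** *Tubes exist, and $j_n(C)$ is independent of the tube. Moreover:*

1. *$j_n(C)=(Sf)^*j_n(D)$ for every $\square$-map $f\colon C\to D$;*
2. *$j_n(T)$ is adjoint to $k_ng_n$, so composition with it induces $J_n$;*
3. *$j_n(C)=J_n(q_C)$, where $q_C\colon SC\to S^2$ is adjoint to $k_1t_C$.*

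**Proof** The loop $k_ng_n(p)$ allots an interval of time to each $\lambda$ over $p\in T$, in lexicographic order. These intervals vary continuously, since the weight $\alpha(x(\lambda))$ tends to zero when $\lambda$ disappears. So they form a tube for $J^n(T)$, whose collapse is by definition adjoint to $k_ng_n$.

Tubes pull back along $\square$-maps, so every $C$ has one. They form a convex set, so all their collapses are homotopic. This proves (1) and (2). Part (3) is (1) for $t_C$, combined with (2). ∎

The observation that James's formula describes an embedding is due to [4]. Convexity allows us to omit the smoothing and the computations made there.

## 3 The characteristic bundle

We identify a stable bundle over a complex $Y$ with its class in $[Y,BO]$, which is an abelian group under Whitney sum. Let $B^2O$ be the delooping of $BO$, and let $\omega\colon S^2\to B^2O$ generate $\pi_2B^2O\cong\mathbb Z_2$. The *characteristic bundle* $\gamma_C$ is
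$$C\xrightarrow{t_C}T\xrightarrow{k_1}\Omega S^2\xrightarrow{\Omega\omega}BO,$$
and $MC$ is its Thom spectrum.

Let $\mu\colon S^1\times T\to T$ prefix a letter to a word, and let $p_1,p_2$ be the projections of $S^1\times T$. The map $\gamma_T$ is an H-map, and its restriction to $S^1$ is the Möbius bundle $\eta$. Therefore
$$\mu^*\gamma_T=p_1^*\eta+p_2^*\gamma_T.\tag{3.1}$$
The next lemma shows that this equation determines $\gamma_T$.

**Lemma 3.2** *If $g\colon T\to Y$ satisfies $g\mu\simeq gp_2$, then $g$ is null-homotopic.*

**Proof** The map $gp_2$ extends over $D^2\times T$, hence so does $g\mu$. Thus $g$ extends over the CW complex
$$E=T\cup_\mu(D^2\times T),$$
and it suffices to show that $E$ is contractible.

Filter $E$ by $E_n=T^{(n)}\cup(D^2\times T^{(n-1)})$, where $T^{(n)}$ is the $n$-skeleton and $E_0$ is a point. The natural map $D^2\times I^{n-1}\to E_n$ carries
$$L=(*\times I^{n-1})\cup(D^2\times\partial I^{n-1})$$
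into $E_{n-1}$. It carries the complement of $L$ bijectively onto $E_n-E_{n-1}$, because a reduced word of length $n$ is uniquely a letter followed by a reduced word of length $n-1$. Since $D^2\times I^{n-1}$ deformation retracts to $L$, the space $E_n$ deformation retracts to $E_{n-1}$. So every $E_n$ is contractible, and therefore so is $E$. ∎

The space $E$ is the model for the path space of $S^2$ familiar from proofs of James's theorem; compare [13; chapter VII].

### Möbius twists

**Definition** A *twisting field* on $C$ is a map $v$ from $J^1(C)$ to the unit sphere of $\mathbb R^\infty$ which takes distinct points in the same fibre to orthogonal vectors. In a cube, we write $v_i$ for its restriction to the hyperplane $t_i=\frac12$.

Given $v$, cut every cube along its central hyperplanes and take the trivial bundle on each piece. Where two pieces meet, glue by the product of the reflections $v_i\mapsto-v_i$ belonging to the hyperplanes which separate them. These reflections commute, by orthogonality, so the gluings are consistent. They also respect faces. The result is a stable bundle $\rho_v$ over $C$, the *Möbius twist*.

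The bundle $\hat\rho$ of [4] is $\rho_v$ for a field $v$ pulled back from $T$.

**Lemma 3.3** *Twisting fields exist. The class $\rho_C$ of $\rho_v$ is independent of $v$ and natural for $\square$-maps.*

**Proof** Let $e(h)$, $h\ge0$, be the path of unit vectors which passes through the basis vector $e_k$ at time $k$ and follows quarter circles in between. Then $e(h)\perp e(h')$ if $|h-h'|\ge2$. Put
$$v_i(t)=e\Big(8\sum_{j<i}t_j(1-t_j)\Big).$$
This respects faces, since a coordinate $0$ or $1$ contributes nothing to the sum. It has the orthogonality property, since a coordinate $\frac12$ contributes $2$.

If $v$ and $v'$ are twisting fields, then $(v\cos\theta,v'\sin\theta)$ is a twisting field in $\mathbb R^\infty\oplus\mathbb R^\infty$ for every $\theta$. The resulting bundle over $C\times[0,\pi/2]$ restricts stably to $\rho_v$ at one end and to $\rho_{v'}$ at the other. Naturality follows because fields pull back. ∎

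**Proposition 3.4** *For every $\square$-set $C$ we have $\rho_C=\gamma_C$.*

**Proof** By naturality we may take $C=T$. The product cells make $S^1\times T$ a $\square$-set, and $\mu$ is a $\square$-map. Give $S^1\times T$ the twisting field in $\mathbb R\oplus\mathbb R^\infty$ which is $(1,0)$ on the hyperplane $\{\frac12\}\times T$ and $(0,v)$ on the others, where $v$ is a field on $T$. The gluing respects the direct sum, so lemma 3.3 gives
$$\mu^*\rho_T=\rho_{S^1\times T}=p_1^*\eta+p_2^*\rho_T.$$
Subtracting 3.1, we see that $\rho_T-\gamma_T\colon T\to BO$ satisfies the hypothesis of lemma 3.2. It is therefore zero. ∎

## 4 The bordism theories of a $\square$-set

Manifolds carrying maps to $C$ will be compact and smooth, possibly with corners. We make explicit the smoothness conventions which [4] leaves implicit. In particular, faces have compatible collars, and all structures are products in the collars.

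### Transversality

The slabs $0\le z_i\le1$, $i=1,\dots,n$, decompose $\mathbb R^m$ into open cubes. The cube through $z$ is obtained by letting those of $z_1,\dots,z_n$ which lie in $(0,1)$ range over $(0,1)$, and these are its coordinates. Call such decompositions *standard*.

**Definition** A map $f\colon M^m\to C$ is *transverse* if $M$ is identified with the realisation of a $\square$-space $X$ so that $f$ realises a $\square$-map, and $M$ is covered by smooth charts in which the open cubes of $|X|$, with their coordinates, are locally standard.

The central hyperplanes then form a self-transverse immersed hypersurface $Q\subset M$. The pieces $X_k\times I^k$ form a neighbourhood system for $Q$ in the sense of [4].

**Transversality theorem 4.1** *Let $f\colon M\to C$ be transverse on $\partial M$, which may be empty. Then $f$ is homotopic rel $\partial M$ to a transverse map which extends the given structure on $\partial M$.*

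**Proof** We may assume that $f$ is a product, and hence transverse, over an open collar neighbourhood $A$ of $\partial M$. Let $B\subset A$ be a smaller closed collar neighbourhood. The local homeomorphism $\pi\colon U\to M$ makes $U$ a smooth manifold, and $x$ is smooth over $A$.

*Step 1: general position.* We arrange, without changing $f$ on $B$, that

> $(\dagger)$ $x$ is smooth, and $(\frac12,\dots,\frac12)$ is a regular value of $x\colon U_n\to(0,1)^n$ for every $n$.

By Whitney approximation there is a smooth $y\colon U\to\mathbb R$ which satisfies $(*)$ strictly and, after shrinking $A$ slightly, equals $x$ over $A$. A function satisfying $(*)$ can take the value $\frac12$ only on the compact set $K=x^{-1}[\frac14,\frac34]$.

Choose finitely many bump functions $\beta_j$ on $U$, with no common zero on $K-\pi^{-1}A$, whose supports are compact, miss $\pi^{-1}B$, and are each mapped injectively by $\pi$. Put $y_a=y+\sum a_j\beta_j$, and for $(u_1,\dots,u_n)\in U_n$ set
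$$G_n(a,u_1,\dots,u_n)=\big(y_a(u_1),\dots,y_a(u_n)\big).$$
This is a submersion where $a=0$ and all $u_i\in K$. Over $A$, the reason is that cube coordinates are independent. Elsewhere, for each $i$ some $\beta_j$ is non-zero at $u_i$, and it then vanishes at the other entries.

By compactness, $G_n$ is still a submersion at these tuples for small $a$, and $y_a$ still satisfies $(*)$ strictly. Only finitely many $U_n$ are non-empty. So the parametric form of Sard's theorem gives a small $a$ for which the centre is a regular value of every $G_n(a,\cdot)$. By lemma 1.1 we may replace $f$ by $f_{y_a}$, and this gives $(\dagger)$.

*Step 2: inserting cubes.* Choose a smooth surjection $\psi\colon\mathbb R\to\mathbb R$ which equals $\frac12$ on $I$ and has positive derivative outside $I$. For $\sigma\in I$ put
$$\psi_\sigma(w)=(1-\sigma)\psi(w)+\sigma w.$$
Let $r\colon M\to I$ be a smooth function of the collar coordinates, equal to $1$ near $\partial M$ and supported in the interior of $B$. (For closed $M$, $r=0$.)

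Let $W$ be the set of triples $(p,\tau,w)$, where $(p,\tau)\in M\times I$ and $w$ assigns to each $u\in\pi^{-1}(p)$ a real solution $w_u$ of
$$\psi_\sigma(w_u)=x(u),\qquad\sigma=\tau+(1-\tau)r(p).\tag{$**$}$$
If $\sigma=0$ and $x(u)=\frac12$, then $w_u$ may be any point of $I$. In all other cases $w_u$ is unique and depends smoothly on $(u,\tau)$. Write $W_\tau$ for the part of $W$ at time $\tau$. Then $W_1=M$. Where $r=0$, the set $W_0$ is $M$ with an $n$-cube inserted at each point having $n$ coordinates equal to $\frac12$.

Fix $p_0\in M$. Let $x_1,\dots,x_n$ be the values of $x$ on the sections through those points over $p_0$ where $x=\frac12$. Over a small neighbourhood $V$ of $p_0$ no other point of $U$ has $x=\frac12$, and the $dx_i$ are independent by $(\dagger)$. Thus the part of $W$ over $V$ is the subset of $V\times I\times\mathbb R^n$ given by
$$\psi_\sigma(w_i)=x_i(p),\qquad i=1,\dots,n.$$

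For each fixed $\tau$ these equations have independent differentials. If $\sigma>0$, this is because $\psi_\sigma'>0$. If $\sigma=0$, then $r$ has an interior minimum at $p$, so $dr=0$ there, and we use the independence of the $dx_i$. These local descriptions are smoothly compatible, since the omitted $w_u$ are smooth functions of $(p,\tau)$. Each is closed in $V\times I\times\mathbb R^n$, with $w$ bounded.

Hence $W$ is a compact manifold and $\tau\colon W\to I$ is a submersion. Near $\partial M$ it is the projection of a product. As in Ehresmann's theorem, the flow of a lift of $\partial/\partial\tau$ gives a diffeomorphism $W\cong M\times I$ over $I$, which is the identity on $W_1$ and near $\partial M$.

Let $\bar w_u$ be the point of $I$ nearest to $w_u$. If $x(u)<\frac12$ then $0\le\bar w_u\le x(u)$, and if $x(u)>\frac12$ then $x(u)\le\bar w_u\le1$. So $\bar w$ satisfies $(*)$ for the composite $W\to M\to C$. Lemma 1.1 gives a map $F\colon W\to C$ with coordinates $\bar w_u$. It equals $f$ on $W_1$ and near $\partial M$, so it is a homotopy rel $\partial M$ from $f$ to $F|W_0$.

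*Step 3: $F|W_0$ is transverse.* Call $w_u$ *free* if $0<w_u<1$. Let $X_n\subset W_0$ be the set of points having exactly $n$ free coordinates, all equal to $\frac12$. The union of the $X_n$ is closed, and $n$ is locally constant on it, so each $X_n$ is compact.

For $q\in X_n$ define $\kappa_q\colon I^n\to W_0$ by letting the free coordinates, in order, range over $I$, keeping the other $w_u$ fixed and maintaining $(**)$. If $r(p)=0$, the underlying point $p$ stays fixed. If $r(p)>0$, then $p$ lies in a cube of the given structure, whose coordinates are the $x(u)$ and on which $r$ is constant. We move $p$ in that cube according to $x(u)=\frac12+r(w_u-\frac12)$. The maps $\kappa_q$ vary continuously with $q$.

Let $\partial_i^\epsilon q$ be the centre of the face $\kappa_q\delta_i^\epsilon$. Then $\kappa_{\partial_i^\epsilon q}=\kappa_q\delta_i^\epsilon$, so $X$ is a $\square$-space. Every point of $W_0$ lies in exactly one open cube, whose centre is found by moving the free coordinates to $\frac12$. Thus $|X|\to W_0$ is a continuous bijection from a compact space, and so a homeomorphism.

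The coordinates of $F$ which lie in $(0,1)$ are precisely the free ones. Hence $F\kappa_q(t)=[c_q,t]$ for some $c_q\in C_n$, and $F|W_0$ realises the $\square$-map $q\mapsto c_q$.

It remains to give charts. Over the interior of $B$, take a product chart of the given structure and replace each slab coordinate $z_i$ by $w_i$, where $z_i=\psi_r(w_i)$. Here $r$ depends only on the remaining coordinates. Outside the support of $r$, complete $x_1,\dots,x_n$ to a chart of $M$ and replace each $x_i$ by $w_i$. In both cases we obtain a chart of $W_0$ in which the cubes are standard. ∎

### $C$-manifolds

Fix a twisting field on $T$ and pull it back to $C$. For a transverse map $f\colon M=|X|\to C$, the bundle $f^*\rho_C$ is obtained by gluing the Möbius twists over the pieces $X_n\times I^n$. An isomorphism of the stable normal bundle $\nu_M$ with this bundle is what [4] calls a *twisting of $\nu_M$ by $Q$*.

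**Definition** A *$C$-manifold* is a manifold $M$ with a transverse map $f\colon M\to C$ and a stable isomorphism $\nu_M\cong f^*\rho_C$.

The *$C$-bordism* groups of a space are formed from $C$-manifolds mapped into it. The *$C$-cobordism* groups of a simplicial complex or $\square$-set $P$ are formed from mock bundles whose blocks are $C$-manifolds. Here a mock bundle of codimension $q$ has a block of dimension $k-q$ over each $k$-cell, whose faces, with their structures, are the blocks over the faces of that cell. A cobordism is a mock bundle over $P\times I$.

For any stable bundle $\xi$ over a CW complex, a *$\xi$-structure* on $M$ is a continuous map $f$ to the base together with a stable isomorphism $\nu_M\cong f^*\xi$. We use the following standard result, as does [4].

**Pontrjagin–Thom theorem** *Let $M\xi$ be the Thom spectrum of $\xi$. Then $M\xi_m(Y)$ is naturally the bordism group of closed $m$-manifolds with $\xi$-structure mapped to $Y$, and likewise for pairs. Dually, $M\xi^q(P)$ is naturally the cobordism group of mock bundles over $P$ of codimension $q$ with $\xi$-structure.*

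See [12] for the first statement. The second is the same construction carried out cell by cell; see [2; chapter II] and [10], or [1] for a recent smooth treatment.

**Theorem 4.2** *For every $\square$-set $C$, the theory of $C$-bordism is $MC_*$ and the theory of $C$-cobordism is $MC^*$.*

**Proof** By proposition 3.4 we may fix an isomorphism $\rho_T\cong\gamma_T$ and pull it back to $C$. A $C$-manifold is then a manifold with $\gamma_C$-structure whose map to $C$ is transverse. Forgetting transversality gives natural homomorphisms from $C$-bordism to $MC_*$ and from $C$-cobordism to $MC^*$.

A homotopy of the map to $C$ carries the isomorphism of bundles along with it, and does not alter the class represented. Given a cycle, relative cycle or mock bundle with $\gamma_C$-structure, apply theorem 4.1 to its faces or blocks in order of increasing dimension, extending each homotopy over those of higher dimension. This makes it transverse, so both homomorphisms are onto.

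Now apply the same procedure to a bordism or cobordism between transverse representatives, leaving its two ends fixed. It becomes a $C$-bordism or $C$-cobordism between them. So both homomorphisms are injective. ∎
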